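\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\G}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\mG}{\mathsf G}
\newcommand{\me}{\mathsf e}
\newcommand{\one}{\mathbf 1}

\title{Optimal transition times for bi-Laplacians on graphs and networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gregorio and Mugnolo proved that several bi-Laplacians on graphs and networks generate semigroups which become Markovian after some time. We determine how long this can take. On a network of total length $L$, the transition time of both the Friedrichs realization and the squared Kirchhoff Laplacian is at most $\tau L^4$, where $\tau=0.0071155\ldots$ is the largest zero of a quartic theta series. Equality holds only for the interval. Among discrete graphs with a given number of vertices, the path is the unique maximizer. We also find the best constant, which is strictly larger than $\tau$, for the whole family of transmission conditions between these two realizations.
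\end{abstract}

\maketitle

\section{Introduction}

This article concerns the time that solutions of the parabolic equation
\[
\frac{\partial u}{\partial t}=-\frac{\partial^4u}{\partial x^4}
\]
on a network, and of its counterpart on a discrete graph, need in order to become positive.

Fourth-order equations do not preserve positivity. On the whole space they recover it locally for large times \cite{GG08}, and Daners, Gl\"uck and Kennedy have built an abstract theory of such eventual positivity \cite{DGK16a,DGK16b}. Using that theory, Gregorio and Mugnolo obtained the following, the central result of \cite{GM20}. The operators are recalled in Section~\ref{sec:setting}.

\begin{theorem}[Gregorio--Mugnolo]\label{thm:GM}
Let $A$ be the square of the discrete Laplacian on a finite connected graph, or else the square of the Kirchhoff Laplacian or the Friedrichs realization of the bi-Laplacian on a finite connected network. Then $e^{-tA}$ is positive and $L^\infty$-contractive for all sufficiently large $t$.
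\end{theorem}

Since $e^{-tA}\one=\one$, these two properties are equivalent at each fixed time. The theorem thus asserts finiteness of the \emph{transition time}
\[
T(A):=\inf\{t_0\ge0: e^{-tA}\text{ is positive for all }t\ge t_0\}.
\]
No bound on $T(A)$ is given in \cite{GM20}, although a connection with the spectral gap is suggested there. Later work has dealt with polyharmonic semigroups on infinite networks \cite{BGM20}, and with eventual positivity on cylinders \cite{DGM21}, on hypergraphs \cite{Mug25} and under dynamic boundary conditions \cite{CEM26}. We know of no earlier bound on $T(A)$ that depends only on the size of the graph or network.

We prove the optimal such bound in each case of Theorem~\ref{thm:GM}: \emph{paths, and only paths, have the longest transition time}. This is a parabolic, fourth-order counterpart of the inequalities of Fiedler \cite{Fie73} and Nicaise \cite{Nic87}, by which paths have the smallest spectral gap.

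The transition time depends on all eigenvalues and eigenfunctions, and there is no maximum principle on which to base a direct symmetrization. We therefore show first that a competitor must be very close to a path. We then prove that its first mode improves on that of the path by an amount linear in the distance between the two, and that the remaining modes together cannot compensate for this. Our rearrangement estimates adapt classical ideas of Talenti \cite{Tal76}, Bandle \cite{Ban76} and Chiti \cite{Chi82}; for symmetrization on networks see Friedlander \cite{Fri05}.

Section~\ref{sec:setting} contains the precise statements and the rearrangement estimates. Squares of Laplacians, both discrete and continuous, are treated in Section~\ref{sec:square}, the Friedrichs realization in Section~\ref{sec:fried}, and further transmission conditions in Section~\ref{sec:general}. A perturbation lemma for integral kernels is proved in the Appendix.

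\section{General setting and main results}\label{sec:setting}

\subsection{Bi-Laplacians and their transition times}
All graphs are finite, connected and simple, and all functions are real-valued. We write $\cL$ for the discrete Laplacian of a graph $\mG$ with $V$ vertices.

A network $\G$ arises by identifying each edge $\me$ with an interval of length $\ell_\me$. Its total length is $L=\sum_\me\ell_\me$. Let $\partial u$ be the vector of outer normal derivatives of $u$ at all edge endpoints, and let $\mathcal K$ be the space of those vectors whose entries sum to zero at each vertex. For a subspace $Z\subset\mathcal K$, let $A_Z$ be the self-adjoint operator associated with the form $\int_\G|u''|^2$ on
\[
\Big\{u\in C(\G)\cap\bigoplus_\me H^2(0,\ell_\me):\ \partial u\in Z\Big\}.
\]
In the notation of \cite{GM20} this means $Y=c_{\mathsf V}\times Z$ and $R=0$. The extreme cases are the Friedrichs realization $A_F=A_{\{0\}}$ and the square $\Delta^2=A_{\mathcal K}$ of the Kirchhoff Laplacian. Put
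\[
\Theta(t):=\sum_{k\in\mathbb Z}(-1)^ke^{-\pi^4k^4t},
\]
and let $\tau=0.0071155\ldots$ be the largest zero of $\Theta$.

\begin{theorem}\label{thm:net}
Let $A=\Delta^2$ or $A=A_F$ on a network $\G$ of total length $L$. Then
\[
T(A)\le\tau L^4 .
\]
Equality holds if and only if $\G$ is a path, which in the case of $A_F$ must consist of one edge. Moreover, the kernel of $e^{-tA}$ satisfies
\[
p_t(x,y)\ge L^{-1}\Theta(t/L^4)\qquad\text{for all }x,y\in\G,\quad t\ge\tfrac23(L/\pi)^4,
\]
with equality exactly when $x,y$ are the two ends of such a path.
\end{theorem}

\begin{theorem}\label{thm:graph}
Let $\mG$ have $V\ge3$ vertices, and let $\tau_V$ be the largest zero of
\[
\Theta_V(t):=1+2\sum_{k=1}^{V-1}(-1)^k\cos^2\Big(\frac{k\pi}{2V}\Big)\exp\Big(-16t\sin^4\frac{k\pi}{2V}\Big).
\]
Then $T(\cL^2)\le\tau_V$, with equality if and only if $\mG$ is a path.
\end{theorem}

For the third result, define for $q\ge0$
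\[
\sigma_j(q):=\sum_{k=1,3,5,\dots}\frac1{(k^4+q)^j},\qquad
t(q):=\frac{\log\big(2\sigma_1(q)^2/\sigma_2(q)\big)}{\sigma_1(q)/\sigma_2(q)-q}.
\]

\begin{theorem}\label{thm:all}
The supremum of $T(A_Z)/L^4$ over all networks and all subspaces $Z\subset\mathcal K$ equals
\[
\tau^*:=\pi^{-4}\max_{q\ge0}t(q)=0.00732\ldots
\]
\end{theorem}

\subsection{Normalization}\label{sec:norm}
We rescale space and time so that both settings can be treated together. From now on, $(X,m)$ is one of the following probability spaces:
\begin{itemize}
\item a network of length $1$, with $H:=-\pi^{-2}\Delta$;
\item the vertex set of a graph with $V\ge4$, carrying the uniform measure, with $H:=(2\sin\vartheta)^{-2}\cL$, where $\vartheta:=\pi/(2V)$.
\end{itemize}
The \emph{energy} $\|H^{1/2}u\|^2$ is $\pi^{-2}\int|u'|^2$ in the first case. In the second it is $\rho^{-1}$ times the sum of the squared increments of $u$ over the edges, where $\rho:=4V\sin^2\vartheta\le\pi^2/V$.

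The positive eigenvalues of $H$ are denoted by $\lambda_1\le\lambda_2\le\dots$. By \cite{Fie73,Nic87} we have $\lambda_1\ge1$. On the path they equal $\omega_k$, and the $k$-th normalized eigenfunction has the values $\sqrt{c_k}$ and $(-1)^k\sqrt{c_k}$ at the two ends. Here
\[
\omega_k=k^2,\quad c_k=2,\qquad\text{respectively}\qquad
\omega_k=\frac{\sin^2k\vartheta}{\sin^2\vartheta},\quad c_k=2\cos^2k\vartheta\quad(k<V).
\]

Let $A$ be $H^2$ or $\pi^{-4}A_Z$. Its null space consists of the constants. Its other eigenvalues satisfy $1\le\mu_1\le\mu_2\le\dots$, since $A\ge H^2$ in the sense of forms. Let $\phi_k$ be corresponding orthonormal eigenfunctions. For fixed $t>0$ and $x,y\in X$, set
\[
f(\mu):=e^{-t(\mu-1)},\qquad w_k:=\phi_k(x)-\phi_k(y),\qquad
h(x,y):=\sum_{k\ge2}f(\mu_k)\phi_k(x)\phi_k(y).
\]
The kernel of $e^{-tA}$ with respect to $m$ is the continuous function
\[
p_t(x,y)=1+e^{-t}\big(f(\mu_1)\phi_1(x)\phi_1(y)+h(x,y)\big).
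\]
For $H^2$ and the two ends of the path, it equals
\[
p_t^*:=1+e^{-t}(-c_1+h_*),\qquad h_*:=\sum_{k\ge2}(-1)^kc_kf(\omega_k^2)\in[0,c_1f(\omega_2^2)].
\]
This is $\Theta$, respectively $\Theta_V$, in the rescaled time. We shall study the inequality $p_t(x,y)\le p_t^*$, that is,
\begin{equation}\label{eq:bad}
f(\mu_1)\phi_1(x)\phi_1(y)+h(x,y)\le-c_1+h_* .
\end{equation}
Since $\phi_k(x)\phi_k(y)\ge-w_k^2/4$, it implies
\begin{equation}\label{eq:bad2}
\sum_{k\ge1}f(\mu_k)w_k^2\ge4c_1\big(1-f(\omega_2^2)\big).
\end{equation}

\begin{ass}\label{ass}
We have $t\ge2/3$, and $X$ is a network or a graph with $V\ge10$.
\end{ass}

Under this assumption,
\begin{equation}\label{eq:num}
c_1\ge1.95,\qquad\omega_2\ge3.9,\qquad\omega_3\ge8.4,\qquad f(\omega_2^2)\le8\cdot10^{-5}.
\end{equation}

\subsection{Rearrangement estimates}
For networks, let $I=(0,1)$, let $d\nu=\pi^2ds$, and let $H_0=-\pi^{-2}\frac{d^2}{ds^2}$. For graphs, let $I=\{1/V,\dots,(V-1)/V\}$, let $\nu$ be $\rho$ times the counting measure, and let
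\[
H_0U(s)=\frac{2U(s)-U(s-1/V)-U(s+1/V)}{4\sin^2\vartheta}.
\]
In both cases we impose $U(0)=U(1)=0$. With respect to $\nu$, the inverse $H_0^{-1}$ has the kernel
\[
g(s,s')=\min(s,s')-ss'\in[0,s(1-s)].
\]
The eigenvalues of $H_0$ are the $\omega_k$, so
\begin{equation}\label{eq:trace}
\sum_k\frac1{\omega_k}=\int_Is(1-s)\,d\nu\le\frac{\pi^2}6.
\end{equation}
Its orthonormal eigenfunctions are $e_k=\beta\sin k\pi s$, where $\beta^2=2/\pi^2$, respectively $\beta^2=2/(\rho V)$. The number $a_k:=\int e_k\,d\nu$ vanishes for even $k$. For odd $k$ it equals $2\sqrt2/k$, respectively $\beta\rho\cot k\vartheta$. These formulas and the inequality $\sin\pi s\ge\pi s(1-s)$ give
\begin{equation}\label{eq:ak}
\begin{gathered}
\omega_ka_k^2=4c_k\quad\text{and}\quad0\le ka_k\le a_1\qquad(k\text{ odd}),\\
\beta a_1\le\frac4\pi,\qquad\beta^2\nu(I)\le2,\qquad e_1(s)\ge\frac{a_1}2s(1-s).
\end{gathered}
\end{equation}

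For $u\in L^2(X)$ of mean zero, let $u^*$ be its left-continuous decreasing rearrangement on $(0,1)$, and put
\[
u^\#(s):=\int_0^su^*=\max_{m(\Omega)=s}\int_\Omega u\,dm\ \ge0,\qquad s\in I.
\]
Then $\|u\|^2=\|H_0^{1/2}u^\#\|^2$. If $u\in D(H)$, then $u^\#\in D(H_0)$, because on a network $u$, and hence $u^*$, is Lipschitz. The function $\gamma:=H_0u^\#\ge0$ satisfies $\gamma\,d\nu=-du^*$. Consequently
\begin{equation}\label{eq:osc}
\max u=\int(1-s)\gamma\,d\nu,\qquad\max u-\min u=\int\gamma\,d\nu.
\end{equation}
Let $\Omega_s:=\{u\ge u^*(s)\}$, and let $N(s)$ be the number of its boundary points (on a network) or boundary edges (on a graph).

\begin{lemma}\label{lem:tal}
Let $u\in D(H)$ have mean zero. For $\nu$-almost every $s$ with $\gamma(s)>0$ we have $m(\Omega_s)=s$, $N(s)\ge1$, and
\[
N(s)\gamma(s)\le\int_{\Omega_s}Hu\,dm .
\]
On a network, no vertex lies on the boundary of $\Omega_s$ for these $s$. In particular, $\gamma\le(Hu)^\#$ almost everywhere.
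\end{lemma}

\begin{proof}
On a graph, the integral is $\rho^{-1}$ times the sum of the drops of $u$ along the boundary edges. Each drop is at least the jump $\rho\gamma(s)$ of $u^*$ at $s$.

On a network, $u$ is $C^1$ on each closed edge, so its critical values and vertex values form a null set. The derivative of $u^*$ vanishes almost everywhere on the preimage of this set. Every other level set consists of finitely many points $z_1,\dots,z_N$ inside edges, and
\[
\pi^2\gamma(s)=\Big(\sum_i|u'(z_i)|^{-1}\Big)^{-1}\le\frac1N\sum_i|u'(z_i)|=\frac{\pi^2}N\int_{\Omega_s}Hu .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:comp}
Let $A=H^2$, and let $K(z,z')=\sum_k\lambda_k^{-1}\phi_k(z)\phi_k(z')$. Then
\[
K(z,z)\le\frac{\pi^2}3,\qquad\tr K\le\int s(1-s)\,d\nu,
\]
and for all $r>0$
\begin{equation}\label{eq:heat}
\sum_ke^{-r\lambda_k}w_k^2\le4\sum_{k\text{ odd}}c_ke^{-r\omega_k}.
\end{equation}
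\end{lemma}

\begin{proof}
If $\varphi$ is a bounded probability density and $u=K\varphi$, then $(Hu)^\#=(\varphi-1)^\#\le1-s$. Lemma~\ref{lem:tal} and \eqref{eq:osc} give $\max u\le\int(1-s)^2d\nu\le\pi^2/3$. Letting $\varphi$ concentrate at $z$ proves the first bound.

The \emph{effective resistance} $R(z,z')=K(z,z)+K(z',z')-2K(z,z')$ is the maximum of $(u(z)-u(z'))^2$ over functions of energy $1$. It is at most $\pi^2$ (respectively $\rho$) times the distance from $z$ to $z'$, with equality on the path. Moreover, $\tr K=\frac12\iint R$. Among networks of given length, and among graphs of given order, the path has the largest mean distance; see \cite[Thm.~3.2]{BKM23} and \cite{DG77}. Hence $\tr K\le\sum1/\omega_k$, which is the second bound.

Next let $v$ have mean zero and let $u=(1+\varepsilon H)^{-1}v$. We claim that $u^\#+\varepsilon H_0u^\#\le v^\#$. Where $\gamma>0$, this follows from Lemma~\ref{lem:tal} and $\varepsilon Hu=v-u$. Where $\gamma=0$, it holds because $(1+\varepsilon H)^{-1}$ is a symmetric Markov operator, so that $u^\#\le v^\#$. The operator $(1+\varepsilon H_0)^{-1}$ is positive. Iterating and letting $\varepsilon\to0$, we get $(e^{-rH}v)^\#\le e^{-rH_0}v^\#$.

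Apply this to $v=e^{-\varepsilon H}(\delta_x-\delta_y)$, for which $v^\#\le1$, and let $\varepsilon\to0$. Then $u:=e^{-rH}(\delta_x-\delta_y)$ satisfies $u^\#\le U:=e^{-rH_0}\one$. Since $U-u^\#$ is nonnegative and vanishes at $0$ and $1$, we have $\int H_0(U-u^\#)\,d\nu\ge0$. By \eqref{eq:osc},
\[
\sum_ke^{-r\lambda_k}w_k^2=u(x)-u(y)\le\int H_0U\,d\nu=\sum_k\omega_ka_k^2e^{-r\omega_k}.\qedhere
\]
\end{proof}

\section{The square of the Laplacian on graphs and networks}\label{sec:square}

In this section $A=H^2$, so that $\mu_k=\lambda_k^2$. Small graphs can be handled directly.

\begin{prop}\label{prop:small}
Let $X$ be a graph with $4\le V\le9$, and let $t\ge1/2$. If \eqref{eq:bad} holds, then $X$ is a path with ends $x,y$.
\end{prop}

\begin{proof}
Otherwise $x$ and $y$ are at distance at most $V-2$. Since $\lambda f(\lambda^2)\le1$ for $\lambda\ge1$,
\[
\sum_kf(\mu_k)w_k^2\le R(x,y)\le\rho(V-2)=4c_1\cdot\tfrac12V(V-2)\tan^2\vartheta .
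\]
For $V=4,\dots,9$, the last factor is less than $0.69$, $0.80$, $0.87$, $0.92$, $0.95$, $0.98$, respectively. On the other hand, $\omega_2\ge2+\sqrt2$ gives $f(\omega_2^2)<0.01$. This contradicts \eqref{eq:bad2}.
\end{proof}

\begin{prop}\label{prop:square}
Under Assumption~\ref{ass}, if \eqref{eq:bad} holds, then $X$ is a path with ends $x,y$.
\end{prop}

\begin{proof}
\emph{Step 1) The first mode dominates.} For $\lambda\ge1$,
\[
e^{-\frac43(\lambda-1)}\ge e^{\frac23(\lambda-1)^2}f(\lambda^2)\ge\big(1+\tfrac23(\lambda-1)^2\big)f(\lambda^2).
\]
By \eqref{eq:heat}, together with $\omega_3\ge8.4$ and $\omega_k\ge4k^2/\pi^2$,
\[
\sum_ke^{-\frac43(\lambda_k-1)}w_k^2\le4c_1(1+6\cdot10^{-5}).
\]
Subtracting \eqref{eq:bad2} and using \eqref{eq:num}, we obtain
\[
\sum_k(\lambda_k-1)^2f(\mu_k)w_k^2\le4c_1\cdot2.1\cdot10^{-4}.
\]
With \eqref{eq:bad2}, this shows that $\lambda_1\le1.015$. The trace bound then gives $1/\lambda_2\le\pi^2/6-1/\lambda_1<2/3$. Hence $\sum_{k\ge2}f(\mu_k)w_k^2\le4c_1\cdot8.4\cdot10^{-4}$, and so
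\begin{equation}\label{eq:dom}
f(\mu_1)w_1^2\ge4c_1(1-10^{-3}).
\end{equation}

\emph{Step 2) The distance from a path.} By \eqref{eq:dom}, $x\ne y$. On a network we declare $x$ and $y$ to be vertices, which does not change $H$. Let $\Gamma$ be the set of edges whose removal separates $x$ from $y$. Cutting such an edge (at any interior point, in the case of a network) splits $X$ in two. The parts containing $x$ are nested, so we can label them $X_s$ according to their measure $s$. Let $S\subset I$ be the set of labels, and put
\[
B:=I\setminus S,\qquad d:=\int_Bs(1-s)\,d\nu.
\]
If $d=0$, then $\Gamma$ has total length $1$, respectively $V-1$ edges. In that case $X$ is a path from $x$ to $y$. It therefore suffices to prove that $d=0$.

\emph{Step 3) The gain in the first mode.} Write $\lambda=\lambda_1=1+\varepsilon$. Let $\phi$ be the multiple of $\phi_1$ for which $\phi(x)>\phi(y)$ and $\Phi:=\phi^\#$ satisfies $(\Phi,e_1)=1$. Then $\|\phi\|=\|H_0^{1/2}\Phi\|\ge1$, so $|w_1|\le\phi(x)-\phi(y)$.

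We apply Lemma~\ref{lem:tal} to $\phi$, with $\gamma=H_0\Phi$. It gives $\psi:=\lambda\Phi-\gamma\ge0$. Since $(\psi,e_k)=(\lambda-\omega_k)(\Phi,e_k)$,
\begin{equation}\label{eq:Phi}
(\psi,e_1)=\varepsilon,\qquad\Phi-e_1=-\sum_{k\ge2}\frac{(\psi,e_k)}{\omega_k-\lambda}\,e_k.
\end{equation}
Let $J:=\{s\in I:x\in\Omega_s,\ y\notin\Omega_s\}$, and define
\[
D:=\frac1{a_1}\int(\lambda\Phi-\one_J\gamma)\,d\nu .
\]
Because $\int_J\gamma\,d\nu=\phi(x)-\phi(y)$, we have
\begin{equation}\label{eq:w1}
|w_1|\le\lambda\int\Phi\,d\nu-a_1D.
\end{equation}
The integrand defining $D$ is at least $\psi$. It is also at least $\Phi/2$ almost everywhere on $B$. Indeed, for $s\in J$ as in Lemma~\ref{lem:tal}, the equality $N(s)=1$ forces $\Omega_s=X_s$ and hence $s\in S$. Thus $\gamma\le\lambda\Phi/2$ almost everywhere on $J\cap B$. With \eqref{eq:ak} it follows that
\begin{equation}\label{eq:D}
\|\psi\|_1\le a_1D,\qquad\varepsilon\le\beta\|\psi\|_1\le\frac4\pi D,\qquad\int_B\Phi\,d\nu\le2a_1D.
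\end{equation}

By \eqref{eq:trace}, $\sum_{k\ge2}1/\omega_k\le0.645$. The odd indices contribute at most half of this sum, since $\omega_k$ increases. Using \eqref{eq:num} and $\lambda\le1.015$, we get
\begin{equation}\label{eq:sums}
\sum_{k\ge2}\frac1{\omega_k-\lambda}\le0.88,\qquad\sum_{k\ge3\text{ odd}}\frac1{\omega_k-\lambda}\le0.37.
\end{equation}
For odd $k\ge3$ we have $-e_k\le\frac25ke_1$. To see this, assume by symmetry that $s\le1/2$. If $\sin k\pi s<0$, then $s>1/k$, so $k\sin\pi s\ge k\sin(\pi/k)>5/2$. It follows that $-(\psi,e_k)\le\frac25k\varepsilon$. Now \eqref{eq:Phi}, \eqref{eq:sums} and $ka_k\le a_1$ yield
\[
\lambda\int\Phi\,d\nu\le a_1(1+\varepsilon)(1+0.148\,\varepsilon)\le a_1\big(1+\tfrac76\varepsilon\big).
\]
We insert this in \eqref{eq:w1} and use $a_1^2=4c_1$, $f(\mu_1)\le e^{-4\varepsilon/3}$ and \eqref{eq:D}:
\begin{equation}\label{eq:gain}
f(\mu_1)w_1^2\le4c_1e^{-\frac43\varepsilon+\frac73\varepsilon-2D}\le4c_1e^{-0.72D}.
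\end{equation}
Comparison with \eqref{eq:dom} gives $D\le0.0014$. Since $c_1\ge1.95$, \eqref{eq:gain} then implies
\begin{equation}\label{eq:low}
f(\mu_1)\phi_1(x)\phi_1(y)\ge-c_1+1.4\,D.
\end{equation}

We next compare $D$ with $d$. By \eqref{eq:Phi} and \eqref{eq:sums},
\[
\lambda\|\Phi-e_1\|_1\le0.88\,\lambda\beta^2\nu(I)\|\psi\|_1\le2\|\psi\|_1.
\]
Also $H_0(\Phi-e_1)\ge\lambda(\Phi-e_1)-\psi$. The bounds $0\le g(s,s')\le s(1-s)$ therefore give
\[
\Phi(s)\ge e_1(s)-3\|\psi\|_1\,s(1-s)\ge a_1\big(\tfrac12-3D\big)s(1-s).
\]
Integrating over $B$ and using \eqref{eq:D}, we arrive at
\begin{equation}\label{eq:d}
d\le4.1\,D<0.006.
\end{equation}

\emph{Step 4) The loss in the other modes.} Let $\cH$ be the Hilbert space of mean-zero functions of finite energy, with the energy as squared norm. Its reproducing kernel is $K$. As the edges in $\Gamma$ are bridges, there is an orthogonal decomposition $\cH=\cH_S\oplus\cH_B$. Here functions in $\cH_S$ are constant along each edge outside $\Gamma$, and functions in $\cH_B$ are constant along each edge in $\Gamma$. Accordingly $K=K_S+E$, where $K_S$ and $E$ are the reproducing kernels of the two summands.

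The map
\[
M:\zeta\mapsto\int_S\zeta(s)(\one_{X_s}-s)\,d\nu(s)
\]
is an isometry of $L^2(S,\nu)$ onto $\cH_S$. Regard it as a map into $L^2(X)$. Then $K_S=MM^*$, while $M^*M$ has the kernel $g|_{S\times S}$. Thus the $k$-th largest eigenvalue of $K_S$ is at most $1/\omega_k$, and $\tr K_S=\int_Ss(1-s)\,d\nu$. By Lemma~\ref{lem:comp},
\[
\|E\|_{\rm HS}\le\tr E\le d.
\]
By \eqref{eq:num} and \eqref{eq:d}, each of $K$ and $K_S$ has one eigenvalue above $0.97$, and all its other eigenvalues are below $b:=1/3.8$.

The function $R_B(z,z')=E(z,z)+E(z',z')-2E(z,z')$ is the effective resistance after contracting the edges in $\Gamma$. Effective resistance satisfies the triangle inequality \cite{KR93}. Integrating $R_B(z,z')\le R_B(z,z'')+R_B(z'',z')$ over $z''$ gives $E(z,z')\ge-\tr E$. Since $E(z,\cdot)$ has mean zero,
\[
\|E(z,\cdot)+\tr E\|_1=\tr E\le d .
\]

We now apply Lemma~\ref{lem:pert} with $C=\pi^2/3$ and $Q(\kappa)=\kappa^{-2}f(\kappa^{-2})$, which is convex on $[0,b]$. Let $h_S$ be the function that the lemma attaches to $K_S$. Since $bQ'(b)+2Q(b)=2tb^{-4}f(b^{-2})$ decreases for $t\ge2/3$,
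\[
|h(x,y)-h_S(x,y)|\le\frac{\pi^2}3\cdot\frac43\cdot3.8^4\,e^{-8.96}\,d\le0.12\,d.
\]
The number $h_S(x,y)$ depends only on $t$ and $(S,\nu)$. Indeed, it is determined by $M^*M$ and by the functionals
\[
M\zeta(x)=\int_S(1-s)\zeta\,d\nu,\qquad M\zeta(y)=-\int_Ss\zeta\,d\nu.
\]
We can therefore repeat the comparison on the path, with its ends in place of $x,y$ and with only the segments or edges labelled by $S$ in place of $\Gamma$. This gives $|h_*-h_S(x,y)|\le0.12\,d$. Hence, by \eqref{eq:d},
\[
h(x,y)\ge h_*-0.24\,d\ge h_*-D.
\]
Together with \eqref{eq:low} and \eqref{eq:bad}, this yields $0.4\,D\le0$. Thus $d=0$.
\end{proof}

\section{The Friedrichs realization}\label{sec:fried}

The inequality $A_F\ge\Delta^2$ does not order the two kernels pointwise, so $A_F$ needs its own argument. We follow the same plan, but measure the distance from the interval by the length outside the longest edge.

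\begin{prop}\label{prop:fried}
Let $A=\pi^{-4}A_F$ on a network $\G$ of length $1$, and let $t\ge2/3$. If \eqref{eq:bad} holds, then $\G$ is a single edge with ends $x,y$.
\end{prop}

\begin{proof}
\emph{Step 1) There is one long edge.} Let $\me_0$ be a longest edge, of length $\ell=1-\delta$. For $u$ in the form domain, $u'$ belongs to $H_0^1$ on each edge. Therefore
\begin{equation}\label{eq:edge}
\int_\me|u'|^2\le\frac{\ell_\me^2}{\pi^2}\int_\me|u''|^2,\qquad
\Big(\int_\me|u'|\Big)^2\le\frac{\ell_\me^3}{12}\int_\me|u''|^2 .
\end{equation}
The first inequality and $\lambda_1\ge1$ give $\mu_1\ge\ell^{-2}$. The second gives
\[
\sum_k\frac{w_k^2}{\mu_k}=\sup_u\frac{(u(x)-u(y))^2}{\pi^{-4}\|u''\|^2}\le\frac{\pi^4}{12}\sum_\me\ell_\me^3 .
\]
For $\mu\ge1$ we have $\mu f(\mu)\le\frac32e^{-1/3}<1.075$. So \eqref{eq:bad2} forces $\sum\ell_\me^3\ge0.916$. This sum is at most $\ell^2$, whence $\delta<0.05$. It is also at most $\ell^3+\delta^3$, whence
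\[
\delta<0.03.
\]

Suppose that $\me_0$ lies on a cycle. Then there are two routes from $x$ to $y$ that do not overlap in $\me_0$. Averaging over them replaces $\ell^3$ by $\ell^3/4$ in the bound above, which contradicts \eqref{eq:bad2}. Hence $\me_0$ is a bridge between two subnetworks $\G_\pm$, possibly single vertices, whose lengths satisfy $\delta_-+\delta_+=\delta$.

Identify $\me_0$ with $S=[\delta_-,1-\delta_+]$. Let $\xi:\G\to[0,\pi]$ be $0$ on $\G_-$, equal to $\pi$ on $\G_+$, and affine on $\me_0$. We may assume $\xi(x)\le\xi(y)$, so that
\[
\eta:=2-\cos\xi(x)+\cos\xi(y)\in[0,2].
\]
We have to show that $\delta=\eta=0$.

\emph{Step 2) The loss in the higher modes.} Now let $\cH$ be the mean-zero part of the form domain, with squared norm $\pi^{-4}\|u''\|^2$. Its reproducing kernel is $K=\sum\mu_k^{-1}\phi_k\otimes\phi_k$. The space $\cH$ is the orthogonal sum of the functions that are constant on each of $\G_\pm$ and those that are constant on $\me_0$. Write $K=K_S+E$ accordingly. A mean-zero function is bounded by its oscillation, so \eqref{eq:edge} gives
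\begin{equation}\label{eq:E}
\sup|E|\le\frac{\pi^4\delta^3}{12}\le0.008\,\delta.
\end{equation}

The first summand, with both its norms, can be identified with the corresponding space of functions on $[0,1]$ that are constant on each side of $S$. Let $K_P$ be the kernel $K$ of the single edge $[0,1]$. Put $\chi_z(s)=\one_{\{z<s\}}-s$, so that $u(z)=-\int\chi_zu'$ for mean-zero $u$. Then
\[
K_P(z,z')=\pi^4\iint\chi_z(s)g(s,s')\chi_{z'}(s')\,ds\,ds'.
\]
The same formula gives $K_S$ if $g$ is replaced by the Dirichlet Green function $g_S$ of $S$, extended by zero. We have $0\le g_S\le g$, $|\chi_z|\le1$ and $\int\chi_z(s)\chi_z(s')\,dz=g(s,s')$. Hence the positive semidefinite kernel $E_P:=K_P-K_S$ satisfies
\begin{align*}
E_P(z,z)&\le\pi^4\iint(g-g_S)=\frac{\pi^4}{12}(1-\ell^3)\le24.36\,\delta,\\
\tr E_P&=\pi^4\iint g(g-g_S)\le\pi^4\iint(g^2-g_S^2)=\frac{\pi^4}{90}(1-\ell^4)\le4.33\,\delta,\\
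\|E_P(z,\cdot)\|_1&\le\big(E_P(z,z)\tr E_P\big)^{1/2}\le10.28\,\delta.
\end{align*}

The kernel $K_P$ has eigenvalues $k^{-4}$ and is at most $\pi^4/45$ on the diagonal. It follows that $K$, $K_S$ and $K_P$ all satisfy the hypotheses of Lemma~\ref{lem:pert} with $C=2.17$ and $b=1/15.9$. Take $Q(\kappa)=\kappa^{-2}f(1/\kappa)$. This function is convex on $[0,b]$, and for $t\ge2/3$
\[
Q(b)\le0.0123,\qquad bQ'(b)=(15.9\,t-2)Q(b)\le0.106.
\]
Let $x',y'$ be the points of $S$ nearest to $x,y$. Two applications of the lemma give
\[
\Big|h(x,y)-2\sum_{k\ge2}f(k^4)\cos k\pi x'\cos k\pi y'\Big|
\le2.17\,(0.106\cdot4.34+0.0246\cdot10.3)\,\delta\le1.55\,\delta.
\]
We have $|\pi x'-\xi(x)|\le\pi\delta$, and likewise for $y$. Using $1-\cos k\alpha\le k^2(1-\cos\alpha)$, we obtain
\[
|\cos k\pi x'\cos k\pi y'-(-1)^k|\le2k\pi\delta+k^2\eta .
\]
Since $\sum_{k\ge2}k^2f(k^4)\le2\cdot10^{-4}$, we conclude that
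\begin{equation}\label{eq:highF}
h(x,y)\ge h_*-1.6\,\delta-10^{-3}\eta.
\end{equation}

\emph{Step 3) The gain in the first mode.} The functions $\cos k\xi$ belong to the form domain. The variance of $\cos\xi$ is at least $\ell/2$, so $\mu_1\le\ell^{-4}\le1.13$. Hence $\|\phi_1\|_\infty\le(C\mu_1)^{1/2}\le1.57$.

Expand $\phi_1=\sum_{k\ge0}\alpha_k\cos k\xi$ on $\me_0$. As $\phi_1$ has mean zero, $|\alpha_0|\le1.62\,\delta$. Testing the eigenvalue equation with $\cos k\xi$, $k\ge2$, gives
\[
\Big(\frac{k^4}{\ell^4}-\mu_1\Big)\frac\ell2\,\alpha_k=\mu_1\Big(\int_{\G_-}\phi_1+(-1)^k\int_{\G_+}\phi_1\Big).
\]
Therefore
\[
\sum_{k\ge2}|\alpha_k|\le\frac{2\cdot1.57\,\delta}{\ell}\sum_{k\ge2}\frac1{k^4-1}\le0.29\,\delta.
\]
Moreover $\phi_1=\mu_1K_S\phi_1+\mu_1E\phi_1$. By \eqref{eq:E}, the oscillation of $\phi_1$ on each of $\G_\pm$ is thus at most $0.02\,\delta$. Altogether,
\[
|\phi_1-\alpha_0-\alpha_1\cos\xi|\le\delta/3\qquad\text{on }\G.
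\]

We claim that $|\alpha_1|\le\sqrt2-\delta/3$. This is clear if $|\alpha_1|\le1.4$. Otherwise $\phi_1^2\ge3/2$ on $\G_\pm$. Then $\|\phi_1\|=1$ gives $\frac\ell2\alpha_1^2+\frac32\delta\le1$, so $\alpha_1^2\le2-\delta$, and the claim follows. Consequently
\[
\frac{|w_1|}2\le\Big(1-\frac\eta2\Big)\Big(\sqrt2-\frac\delta3\Big)+\frac\delta3\le\sqrt2\Big(1-\frac\eta3\Big).
\]
Finally, $\mu_1\ge\ell^{-2}$ gives $f(\mu_1)\le e^{-4\delta/3}\le1-1.3\,\delta$. Hence
\[
f(\mu_1)\phi_1(x)\phi_1(y)\ge-2(1-1.3\,\delta)(1-\eta/3)\ge-2+2.6\,\delta+0.6\,\eta.
\]
In view of \eqref{eq:highF}, inequality \eqref{eq:bad} is possible only if $\delta=\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:net} and~\ref{thm:graph}]
Suppose first that $V=3$. For the triangle, $\cL^2=3\cL$ and the transition time is $0$. For the path, the only entry of $e^{-t\cL^2}$ that can be negative is $\frac16(2-3e^{-t}+e^{-9t})=\frac13\Theta_3(t)$. It is negative exactly on $(0,\tau_3)$.

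In all other cases we use the normalization of Section~\ref{sec:norm}. Put $t_1=1/2$ for graphs with $V\le9$, and $t_1=2/3$ otherwise. By Propositions~\ref{prop:small}, \ref{prop:square} and~\ref{prop:fried}, we have $p_t(x,y)\ge p_t^*$ for $t\ge t_1$, with equality exactly at the two ends of the stated paths. For networks, rescaling gives the kernel bound.

At $t=t_1$ we have $c_1(1-f(\omega_2^2))>e^{t_1}$, so $p^*_{t_1}<0$. For $t\ge t_1$,
\[
\frac{d}{dt}p_t^*=\sum_{k\ge1}(-1)^{k+1}c_k\omega_k^2e^{-t\omega_k^2}>0,
\]
because the terms alternate in sign and strictly decrease in modulus. So $p_t^*$ has exactly one zero beyond $t_1$, and this zero is the transition time of the path. In every other case the kernel is strictly positive from that time on. By continuity and compactness it is also positive slightly earlier.
\end{proof}

\section{General transmission conditions}\label{sec:general}

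Theorem~\ref{thm:all} rests on a sharp Sobolev inequality of second order.

\begin{lemma}\label{lem:sob}
Let $\G$ have length $1$, and let $0\le q\le3/4$. For all $x,y\in\G$ and all $u\in D(H)$ of mean zero,
\[
(u(x)-u(y))^2\le8\sigma_1(q)\big(\|Hu\|^2+q\|u\|^2\big).
\]
\end{lemma}

\begin{proof}
For fixed $x,y$, the best constant $C$ is the maximum of
\[
2(u(x)-u(y))-\|Hu\|^2-q\|u\|^2.
\]
Let $u$ be the maximizer, and put $\gamma=H_0u^\#$, $W=(Hu)^\#$ and $W_k=(W,e_k)$. By Lemma~\ref{lem:tal}, $0\le\gamma\le W$. Also $\|Hu\|^2=\sum k^2W_k^2$ and $\|u\|^2=(H_0^{-1}\gamma,\gamma)$.

The Euler--Lagrange equation and \eqref{eq:osc} give
\[
\|Hu\|^2\le u(x)-u(y)\le\int W\,d\nu=\sum_k a_kW_k\le\frac{\pi^2}{\sqrt{12}}\|Hu\|.
\]
Hence
\[
\|H_0^{-1}W\|_\infty\le\frac{\sqrt2}\pi\Big(\sum_kk^{-6}\Big)^{1/2}\frac{\pi^2}{\sqrt{12}}<\frac43.
\]
It follows that $\int(W-\gamma)\big(2-qH_0^{-1}(W+\gamma)\big)\,d\nu\ge0$. This means that $2\int\gamma\,d\nu-q(H_0^{-1}\gamma,\gamma)$ does not decrease when $\gamma$ is replaced by $W$. Therefore
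\[
C\le\sum_k\Big(2a_kW_k-\big(k^2+qk^{-2}\big)W_k^2\Big)\le\sum_k\frac{k^2a_k^2}{k^4+q}=8\sigma_1(q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $L=1$ and $A=\pi^{-4}A_Z$.

\emph{Upper bound.} Both $t(0)$ and $t(3/4)$ lie in $(0.70,0.72)$. The quotient $\sigma_2/\sigma_1$ exceeds $0.98$ at $q=0$ and is below $0.56$ at $q=3/4$. So there is a $q\in(0,3/4)$, numerically $q\approx0.375$, with $t(q)=\sigma_2(q)/\sigma_1(q)=:t_*$. This equation says that
\[
2\sigma_1(q)\,e^{qt_*-1}=t_* .
\]
The form of $A$ is a restriction of $\|Hu\|^2$, so Lemma~\ref{lem:sob} gives $\sum w_k^2/(\mu_k+q)\le8\sigma_1(q)$. Since $(\mu+q)e^{-t_*\mu}\le e^{qt_*-1}/t_*$, we find for all $t\ge t_*$
\[
p_t(x,y)\ge1-\frac14\sum_ke^{-t_*\mu_k}w_k^2\ge1-\frac{2\sigma_1(q)e^{qt_*-1}}{t_*}=0.
\]

\emph{Lower bound.} Fix any $q\ge0$, and let
\[
u(z)=\sum_{k\text{ odd}}\frac{\cos k\pi z}{k^4+q},\qquad z\in[0,1].
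\]
Then $u\in D(H)$, and
\[
u(0)=-u(1)=\sigma_1,\qquad\|u\|^2=\frac{\sigma_2}2,\qquad\bar\mu:=\frac{\|Hu\|^2}{\|u\|^2}=\frac{\sigma_1}{\sigma_2}-q.
\]
Divide $[0,1]$ into $2^n$ equal edges, and let $Z_n\subset\mathcal K$ be spanned by $\partial u$. The form domain consists of those $v\in D(H)$ whose derivative agrees with one fixed multiple of $u'$ at all vertices. The mean-zero parts of these spaces decrease with $n$, and their intersection is $\mathbb Ru$.

Their reproducing kernels therefore converge to $u\otimes u/\|Hu\|^2$. The convergence is uniform, by Dini's theorem on the diagonal and positive semidefiniteness of the differences. It follows that $\mu_1\to\bar\mu$ and $\mu_2\to\infty$, and that $\phi_1\to u/\|u\|$ uniformly after a choice of signs. The modes $k\ge2$ contribute at most $\frac{\pi^4}{45}\sup_{\mu\ge\mu_2}\mu e^{-t\mu}$ to the kernel, and this tends to $0$. So for each $t>0$
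\[
p_t(0,1)\longrightarrow1-\frac{2\sigma_1^2}{\sigma_2}e^{-t\bar\mu}.
\]
The limit is negative for $t<t(q)$. Hence $\liminf_n\pi^4T(A_{Z_n})\ge t(q)$. Together with the upper bound, this shows that $t_*=\max_qt(q)$ and proves the theorem.
\end{proof}

\begin{rem}
The conditions $Z_n$ above couple different vertices. We do not know whether the smaller constant $\tau$ is valid for every $Z\subset\mathcal K$ that splits vertex by vertex.
\end{rem}

\begin{ex}
Without the hypothesis $Z\subset\mathcal K$, the length does not control the transition time. Consider the form $\int_0^1|u''|^2$ with the single constraint $u'(1)=cu'(0)$. For $c\ne1$ the null space consists of the constants, so the semigroup is eventually Markovian by the criterion in the appendix of \cite{GM20}. For $c=1$ the semigroup converges to the projection onto the affine functions. That projection has the kernel $1+3(2x-1)(2y-1)$ and is not positive. The resolvents, and hence the semigroups, depend strongly continuously on $c$. Thus the transition time tends to infinity as $c\to1$.
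\end{ex}

\begin{ex}
Eventual positivity is also proved in \cite{GM20} for cycles with an odd number of edges, when functions in the form domain are continuous and have equal outer normal derivatives at each vertex. Here $u'$ is multiplied by $-1$ at every vertex as one goes around the cycle. So $|u'|$ is continuous and vanishes somewhere. Using both arcs from $x$ to $y$, we obtain as in \eqref{eq:edge}
\[
(u(x)-u(y))^2\le\frac14\Big(\int|u'|\Big)^2\le\frac{L^3}{48}\|u''\|^2.
\]
Since $\mu e^{-t\mu}\le1/(et)$, it follows that $p_t\ge L^{-1}-L^3/(192\,et)$. The transition time is therefore at most $L^4/(192\,e)$, which is again less than $\tau L^4$.
\end{ex}

\section{Appendix}

The following lemma is a pointwise variant of the Hilbert--Schmidt Lipschitz estimate from the theory of double operator integrals, cf.\ \cite{BS03}.

\begin{lemma}\label{lem:pert}
On a probability space, let $K(z,z')=\sum_k\kappa_k\phi_k(z)\phi_k(z')$ pointwise, where the $\phi_k$ are orthonormal and have mean zero. Suppose that
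\[
K(z,z)\le C\ \text{ for all }z,\qquad\kappa_1\ge3b,\qquad0<\kappa_k\le b\ \text{ for }k\ge2.
\]
Let $Q\in C^1[0,b]$ be nonnegative and convex with $Q(0)=0$, and put
\[
h(x,y)=\sum_{k\ge2}\kappa_k^2Q(\kappa_k)\phi_k(x)\phi_k(y).
\]
Let $\tilde K$ be another such kernel, with associated function $\tilde h$, and let $E=K-\tilde K$. Then
\[
|h(x,y)-\tilde h(x,y)|\le C\Big(bQ'(b)\|E\|_{\rm HS}+2Q(b)\sup_z\inf_{c\in\mathbb R}\|E(z,\cdot)-c\|_1\Big).
\]
\end{lemma}

\begin{proof}
Set $Q=0$ on $[3b,\infty)$, and write $K_z=K(z,\cdot)$. Then $h(x,y)=(Q(K)K_x,K_y)$, so
\[
h(x,y)-\tilde h(x,y)=(Q(K)K_x,E_y)+(E_x,Q(\tilde K)\tilde K_y)+\big((Q(K)-Q(\tilde K))K_x,\tilde K_y\big).
\]
The function $Q(K)K_x$ has mean zero, and it is bounded by $CQ(b)$ by the Cauchy--Schwarz inequality. The same holds for $Q(\tilde K)\tilde K_y$. This bounds the first two terms as claimed.

For $\kappa,\kappa'\in(0,b]\cup[3b,\infty)$ we have
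\[
\sqrt{\kappa\kappa'}\,|Q(\kappa)-Q(\kappa')|\le bQ'(b)\,|\kappa-\kappa'|.
\]
If both points lie in $(0,b]$, this follows from convexity. If exactly one does, use $Q(b)\le bQ'(b)$ and $\sqrt{\kappa\kappa'}\le|\kappa-\kappa'|$. If neither does, the left side vanishes.

Since $(\kappa_j-\tilde\kappa_k)(\phi_j,\tilde\phi_k)=(E\phi_j,\tilde\phi_k)$, the modulus of the third term is at most
\[
bQ'(b)\sum_{j,k}\sqrt{\kappa_j}\,|\phi_j(x)|\,\sqrt{\tilde\kappa_k}\,|\tilde\phi_k(y)|\,|(E\phi_j,\tilde\phi_k)|\le C\,bQ'(b)\|E\|_{\rm HS}.\qedhere
\]
\end{proof}

\begin{thebibliography}{DGK16b}

\bibitem[Ban76]{Ban76} C.~Bandle. On symmetrizations in parabolic equations. \emph{J. Analyse Math.}, 30:98--112, 1976.

\bibitem[BGM20]{BGM20} S.~Becker, F.~Gregorio, and D.~Mugnolo. Schr\"odinger and polyharmonic operators on infinite graphs: Parabolic well-posedness and $p$-independence of spectra. arXiv:2003.12031.

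\bibitem[BKM23]{BKM23} L.N.~Baptista, J.B.~Kennedy, and D.~Mugnolo. Mean distance on metric graphs. arXiv:2312.04952.

\bibitem[BS03]{BS03} M.Sh.~Birman and M.~Solomyak. Double operator integrals in a Hilbert space. \emph{Integral Equations Operator Theory}, 47:131--168, 2003.

\bibitem[CEM26]{CEM26} S.E.~Chorfi, F.~Et-tahri, and L.~Maniar. The biharmonic heat equation with general dynamic boundary conditions. arXiv:2604.15991.

\bibitem[Chi82]{Chi82} G.~Chiti. A reverse H\"older inequality for the eigenfunctions of linear second order elliptic operators. \emph{Z. Angew. Math. Phys.}, 33:143--148, 1982.

\bibitem[DG77]{DG77} J.K.~Doyle and J.E.~Graver. Mean distance in a graph. \emph{Discrete Math.}, 17:147--154, 1977.

\bibitem[DGK16a]{DGK16a} D.~Daners, J.~Gl\"uck, and J.B.~Kennedy. Eventually and asymptotically positive semigroups on Banach lattices. \emph{J. Differ. Equ.}, 261:2607--2649, 2016.

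\bibitem[DGK16b]{DGK16b} D.~Daners, J.~Gl\"uck, and J.B.~Kennedy. Eventually positive semigroups of linear operators. \emph{J. Math. Anal. Appl.}, 433:1561--1593, 2016.

\bibitem[DGM21]{DGM21} D.~Daners, J.~Gl\"uck, and J.~Mui. Local uniform convergence and eventual positivity of solutions to biharmonic heat equations. arXiv:2111.02753.

\bibitem[Fie73]{Fie73} M.~Fiedler. Algebraic connectivity of graphs. \emph{Czech. Math. J.}, 23:298--305, 1973.

\bibitem[Fri05]{Fri05} L.~Friedlander. Extremal properties of eigenvalues for a metric graph. \emph{Ann. Inst. Fourier}, 55:199--211, 2005.

\bibitem[GG08]{GG08} F.~Gazzola and H.-C.~Grunau. Eventual local positivity for a biharmonic heat equation in $\mathbb R^n$. \emph{Discrete Contin. Dyn. Syst. Ser. S}, 1:83--87, 2008.

\bibitem[GM20]{GM20} F.~Gregorio and D.~Mugnolo. Bi-Laplacians on graphs and networks. \emph{J. Evol. Equ.}, 20:191--232, 2020. arXiv:1712.07370.

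\bibitem[KR93]{KR93} D.J.~Klein and M.~Randi\'c. Resistance distance. \emph{J. Math. Chem.}, 12:81--95, 1993.

\bibitem[Mug25]{Mug25} D.~Mugnolo. Non-Markovian heat flows on directed hypergraphs. arXiv:2510.17497.

\bibitem[Nic87]{Nic87} S.~Nicaise. Spectre des r\'eseaux topologiques finis. \emph{Bull. Sci. Math., II. S\'er.}, 111:401--413, 1987.

\bibitem[Tal76]{Tal76} G.~Talenti. Elliptic equations and rearrangements. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.}, 3:697--718, 1976.

\end{thebibliography}
\end{document}
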